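# The Holonomic Rank of a Feynman Integral

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: Primary 14F10; Secondary 33C70, 81Q30.*

## Introduction

We compute the holonomic rank of the system of differential equations which Griffiths–Dwork reduction attaches to a dimensionally regularized Feynman integral. Chestnov, Flieger, Mastrolia, Matsubara-Heo, Takayama and Torres Bobadilla [6] conjectured that, under suitable genericity conditions, this rank is an Euler characteristic. In Theorem 3.1 we prove their conjecture for every connected graph with independent masses, for any number of loops and any external momenta. The dimension $d$ is only required to avoid a discrete set of rational numbers. We also show, in Theorem 3.3, that the system contains every differential operator which annihilates the integral. Finally, by Theorem 3.4, the rank does not change when the parameters are confined to a general linear subspace of dimension at least two.

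We first describe the system. Let $n\ge 2$, and let $U\in\mathbb C[\alpha_1,\dots,\alpha_n]$ be a non-zero form of degree $\ell\ge1$. Let
$$F=s_1F_1+\cdots+s_mF_m\neq 0,$$
where the $F_j$ are forms of degree $\ell+1$. Given $d\in\mathbb C$, set
$$\kappa=n-\frac{(\ell+1)d}{2},\qquad \eta=n-\frac{\ell d}{2},\qquad \pi(s)=\int_\Gamma \frac{U^\kappa}{F^{\eta}}\,\mu ,\tag{0.1}$$
where $\Gamma\subset\mathbb P^{n-1}(\mathbb R)$ is the coordinate simplex and $\mu$ is the projective volume form. When $U$ and $F$ are the Symanzik polynomials of a graph, $\pi$ is its Feynman integral in dimension $d$, up to a constant factor.

Let $K=\mathbb C(s)$ and $\partial_j=\partial/\partial s_j$, and let $R=K\langle\partial_1,\dots,\partial_m\rangle$ be the rational Weyl algebra. We write $D_i=\partial/\partial\alpha_i$ and $\theta_i=\alpha_iD_i$. For a vector field $\lambda=\sum\lambda_iD_i$ we put
$$\delta(\lambda)=\sum_i D_i\lambda_i+\kappa\,\frac{\lambda(U)}{U}.$$
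Let $P_p$ and $P_{p-1}$ be forms in $m$ variables over $K$, of degrees $p\geq 1$ and $p-1$. We call $P_p(\partial)+P_{p-1}(\partial)$ a *Griffiths–Dwork operator* if there are forms $\lambda_i\in\alpha_iK[\alpha]$, of degree $(p-1)(\ell+1)+1$, such that
$$P_p(F_1,\dots,F_m)=\lambda(F),\qquad P_{p-1}(F_1,\dots,F_m)=\delta(\lambda).\tag{0.2}$$
Apart from normalization, these are conditions (A), (B) and (C) of [6]. They say that the operator turns the integrand of (0.1) into the differential of a form which vanishes on the faces of $\Gamma$.

Let $\mathcal J\subset R$ be the left ideal generated by the Griffiths–Dwork operators. As $R$ is Noetherian, those of order at most $p$ suffice once $p$ is large. Let $V_s$ be the zero set of $UF$ in the torus $\{\alpha_1\cdots\alpha_n\ne0\}\subset\mathbb P^{n-1}$, and define
$$r=\dim_K R/\mathcal J,\qquad \chi=|\chi(V_s)|\quad\text{for generic } s .$$
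Conjecture 1 of [6] asserts that
$$r=\chi\tag{0.3}$$
under genericity conditions on $U$, $F$, $\kappa$ and $\eta$. It is supported there by a number of examples, and the problem of finding sufficient conditions is left open.

We will use the following two conditions.

**(T)** Every common zero of $\theta_1U,\dots,\theta_nU$ is a common zero of $F_1,\dots,F_m$.

**(M)** The linear span of $F_1,\dots,F_m$ contains $\alpha_1U,\dots,\alpha_nU$.

Condition (M) holds for a graph whose masses are independent variables.

In §1 we observe that (T) holds for all graphs and all kinematics. We then prove that, under (T), the ideal $\mathcal J$ is the full annihilator of a twisted cohomology class. Thus nothing is lost by the two restrictions built into (0.2), namely that only two consecutive orders occur and that $\lambda$ is polynomial. The second restriction is the more serious one, since graph hypersurfaces are in general highly singular. Condition (T) confines these singularities to the locus where $F$ vanishes, and there they do no harm.

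In §2 we describe the cohomology as a Fourier transform. Under (M), this gives its dimension and its composition factors.

In §3 we deduce (0.3) for graphs with independent masses. We also obtain it for general polynomials $U,F_1,\dots,F_m$ with $m\geq2$, which is the other natural reading of the conjecture. Some genericity is needed, because (0.3) fails already for the one-loop bubble with equal masses. For such special kinematics we identify $\mathcal J$ and show that $r$ is finite, but we have no formula for $r$.

The model for (0.3) is the equality between rank and volume for $A$-hypergeometric systems with generic exponents ([1], [10]). There all coefficients are independent variables, whereas for a graph $U$ is fixed and $F$ moves in a small linear system. The relation between $\chi$ and the number of master integrals originates with Lee and Pomeransky [14]. It was established by Bitoun, Bogner, Klausen and Panzer [3] when the powers of the propagators are indeterminates (see also [2]). In (0.1) all these powers equal $1$, a resonant value, and the question concerns the derivatives of a single integral.

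The result closest to ours concerns the banana graphs with independent masses. Flieger [9] wrote down explicit annihilators for them and conjectured that these generate an ideal of rank $2^{\ell+1}-1$. Brunello, Flieger, Goto, Matsubara-Heo and Takayama [4] proved this by a comparison with Lauricella's system $F_C$. Our theorems apply to all graphs, although they do not produce generators in closed form.

## 1. Griffiths–Dwork operators

Consider a connected graph with $n$ edges and $\ell$ loops. Write the momentum through the $i$-th edge as $\sum_a c_{ia}k_a+q_i$, where the $k_a$ are the loop momenta. The vectors $c_i\in\mathbb Z^\ell$ span $\mathbb R^\ell$. With $L=\sum_i\alpha_i\,c_ic_i^{T}$, the Symanzik polynomials are, in Euclidean conventions,
$$U=\det L,\qquad F=U\sum_i\alpha_i\,(m_i^2+q_i\cdot q_i)-\sum_{i,j}\alpha_i\alpha_j\,(q_i\cdot q_j)\;c_i^{T}\operatorname{adj}(L)\,c_j .\tag{1.1}$$
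A choice of *kinematics* expresses the $m_i^2$ and the $q_i\cdot q_j$ as linear forms in $s$. We say that the masses are *independent* if $m_i^2=s_i$ for $i\le n$ and the $q_i\cdot q_j$ involve only the remaining variables.

**Proposition 1.1.** *The polynomials (1.1) satisfy* (T) *for every choice of kinematics.*

**Proof:** Let $a$ be a common zero of the $\theta_iU$. By Euler's identity $U(a)=0$. Hence $\operatorname{adj}L(a)$ is symmetric of rank at most one, and so it equals $vv^T$ for some $v\in\mathbb C^\ell$. Since $D_iU=c_i^T\operatorname{adj}(L)\,c_i$, we have $a_i(c_i^Tv)^2=0$. Therefore $a_i\,(c_i^Tv)=0$ for all $i$, and every term of $F$ in (1.1) vanishes at $a$. ◇

This is in the spirit of Patterson's description [15] of the singular locus of a graph hypersurface by the corank of $L$. Geometrically, (T) says that $\{\alpha_1\cdots\alpha_nU=0\}$ is a divisor with simple normal crossings away from the base locus of the $F_j$.

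We return to arbitrary $U$ and $F$. Let $\mathcal Q$ be the ring of elements of degree zero in $K[\alpha,1/UF]$. We let $R$ act on $\mathcal Q$, and define operators $T_1,\dots,T_n$ on it, by
$$\partial_j\cdot h=\frac{\partial h}{\partial s_j}-\eta\,\frac{F_j}{F}\,h,\qquad T_i=\theta_i+1+\kappa\,\frac{\theta_iU}{U}-\eta\,\frac{\theta_iF}{F}.$$
These are the conjugates of $\partial_j$ and $\theta_i$ by $\alpha_1\cdots\alpha_nU^\kappa F^{-\eta}$, so they all commute. Thus
$$H=\mathcal Q\Big/\sum_iT_i\mathcal Q$$
is an $R$-module. It consists of the forms $h\,U^\kappa F^{-\eta}\mu$, modulo differentials of forms vanishing on the coordinate hyperplanes. We denote by $\omega\in H$ the class of $1$.

Write $(\eta)_q=\Gamma(\eta+q)/\Gamma(\eta)$. If $P_p$ is a form of degree $p$, and the $\lambda_i\in\alpha_iK[\alpha]$ are forms of degree $(p-1)(\ell+1)+1$, then
$$P_p(\partial)\cdot1=(-1)^p(\eta)_p\,\frac{P_p(F_1,\dots,F_m)}{F^p},\tag{1.2}$$
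$$\sum_iT_i\Bigl(\frac{\lambda_i}{\alpha_iF^{p-1}}\Bigr)=\frac{\delta(\lambda)}{F^{p-1}}-(\eta+p-1)\,\frac{\lambda(F)}{F^p}.\tag{1.3}$$

The next lemma is an explicit case of the comparison between logarithmic and meromorphic de Rham complexes [8]. Set $\Lambda=K[\alpha,1/F]$.

**Lemma 1.2.** *Assume* (T) *and $\kappa\notin\mathbb Z$. Suppose that $h\in\mathcal Q\cap\Lambda$ can be written as $\sum T_ih_i$ with $h_i\in\mathcal Q$. Then the $h_i$ may be chosen in $\mathcal Q\cap\Lambda$.*

**Proof:** Put $u_i=\theta_iU$. By (T) and the Nullstellensatz, a power of $F$ lies in the ideal of the $u_i$. Hence $\sum e_iu_i=1$ for some $e_i\in\Lambda$, homogeneous of degree $-\ell$. For $a\in\Lambda$ and $k\ge 0$ we have
$$T_i\Bigl(\frac a{U^k}\Bigr)\equiv(\kappa-k)\,\frac{a\,u_i}{U^{k+1}}\pmod{U^{-k}\Lambda}.\tag{1.4}$$
Write $h_i=a_i/U^k$ with $a_i\in\Lambda$, and suppose $k\geq1$. Since $h\in\Lambda$, (1.4) gives $\sum a_iu_i\in U\Lambda$. Define
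$$w_{ij}=\frac{a_ie_j-a_je_i}{(\kappa-k+1)\,U^{k-1}}\in\mathcal Q .$$
Applying (1.4) again, we find
$$\sum_jT_jw_{ij}\equiv\frac{a_i-e_i\sum_ja_ju_j}{U^k}\equiv h_i\pmod{U^{-(k-1)}\Lambda}.$$
The $T_i$ commute and $w_{ij}=-w_{ji}$, so $\sum_{i,j}T_iT_jw_{ij}=0$. We may therefore replace $h_i$ by $h_i-\sum_jT_jw_{ij}$. This lowers $k$ by one, and the lemma follows by induction. ◇

**Theorem 1.3.** *Assume* (T) *and $\kappa,\eta\notin\mathbb Z$. Then $\mathcal J$ is the annihilator of $\omega$ in $R$. In particular, $r=\dim_KR\,\omega$.*

**Proof:** By (0.2) and (1.2), a Griffiths–Dwork operator sends $1$ to $(-1)^{p-1}(\eta)_{p-1}$ times the right-hand side of (1.3). Hence it annihilates $\omega$.

For the converse, let $\theta=\sum\theta_i$ and note that $n+\kappa\ell=(\ell+1)\eta$. For a form $a$ of degree $(p-1)(\ell+1)$ we get
$$(a\theta)(F)=(\ell+1)\,aF,\qquad\delta(a\theta)=(\ell+1)(\eta+p-1)\,a .\tag{1.5}$$
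The case $p=1$ shows that $\mathcal E=\sum s_j\partial_j+\eta$ is a Griffiths–Dwork operator. Moreover, $\mathcal E\cdot1=0$ in $\mathcal Q$.

Suppose that $A\omega=0$, and put $h=A\cdot1\in\mathcal Q\cap\Lambda$. For every multi-index $I$,
$$\partial^I\mathcal E=\sum_js_j\partial_j\partial^I+(\eta+|I|)\,\partial^I .$$
Consequently, for every large $p$, the operator $A$ is congruent modulo $R\,\mathcal E$ to some $P_p(\partial)$, with $P_p$ a form of degree $p$. We still have $P_p(\partial)\cdot1=h$.

By Lemma 1.2, $h=\sum T_ih_i$ with $h_i\in\mathcal Q\cap\Lambda$. Take $p$ so large that $F^{p-1}h$ and all the $F^{p-2}h_i$ are polynomials, and set $\lambda_i=\alpha_iF^{p-1}h_i$. Then $h$ equals the right-hand side of (1.3), and it follows that $\delta(\lambda)$ is a polynomial.

By (1.5), adding a field $a\theta$ to $\lambda$ does not change the right-hand side of (1.3), and a suitable $a$ makes $\delta(\lambda)=0$. Comparing (1.2) with (1.3), we see that $P_p(F_1,\dots,F_m)$ is now a constant multiple of $\lambda(F)$. After rescaling $\lambda$, (0.2) holds with $P_{p-1}=0$. Thus $P_p(\partial)\in\mathcal J$, and so $A\in\mathcal J$. ◇

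## 2. The Fourier transform

We now pass to Schwinger parameters, in which the masses are dual to the variables of integration. Let
$$Y=\{\alpha\in\mathbb C^n:U(\alpha)\neq0\},\qquad\mathcal O=\mathbb C[\alpha,1/U],\qquad f_j=F_j/U,\qquad g=\sum_js_jf_j .$$
The Weyl algebra $\mathcal D=\mathbb C[s]\langle\partial\rangle$ acts on $\mathcal O[s]$ by $\partial_j\cdot b=\partial b/\partial s_j-f_jb$. This action commutes with the operators
$$\nabla_i=D_i-\frac d2\,\frac{D_iU}{U}-D_ig .$$
We obtain a $\mathcal D$-module
$$\mathcal H=\mathcal O[s]\Big/\sum_i\nabla_i\bigl(\alpha_i\mathcal O[s]\bigr).$$
If $b$ is homogeneous of degree $q\in\mathbb Z$ in $\alpha$, then
$$\sum_i\nabla_i(\alpha_ib)=(\eta+q-g)\,b .\tag{2.1}$$

**Lemma 2.1.** *If $\eta\notin\mathbb Z$, there is an isomorphism of $R$-modules $K\otimes_{\mathbb C[s]}\mathcal H\to H$ which sends $[1]$ to $\omega$.*

**Proof:** Define $\rho:K[\alpha,1/U]\to\mathcal Q$ by $\rho(b)=(\eta)_q\,b/g^q$ for $b$ of degree $q$. This map is surjective. Using $\kappa=\eta-d/2$ and $(\eta)_{q+1}=(\eta+q)(\eta)_q$, one checks that
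$$\rho(\partial_j\cdot b)=\partial_j\cdot\rho(b),\qquad\rho\bigl(\nabla_i(\alpha_ib)\bigr)=T_i\,\rho(b).$$
The elements (2.1) lie in $\ker\rho$. Modulo their span, every element is congruent to a homogeneous one, and $\rho$ is injective in each degree. Hence the elements (2.1) span $\ker\rho$, and $\rho$ induces the required isomorphism. ◇

Regard $f=(f_1,\dots,f_m)$ as a map from $Y$ to $\mathbb C^m$, with coordinates $y_1,\dots,y_m$. The Fourier transform identifies modules over the Weyl algebra in $y$ with $\mathcal D$-modules, through $y_j=-\partial_j$ and $\partial/\partial y_j=s_j$. For general facts on $D$-modules we refer to [12].

Let $M$ be a $\mathcal D_Y$-module. Factor $f$ through its graph. One sees that the Fourier transform of the direct image $f_+M$ is computed by the Koszul complex of the commuting operators $D_i-D_ig$ on $M[s]$. In particular, the top cohomology
$$\widehat M=M[s]\Big/\sum_i(D_i-D_ig)\,M[s]$$
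is the Fourier transform of $H^0f_+M$. It is holonomic whenever $M$ is. We apply this to
$$M_!=\mathcal D_Y\Big/\sum_i\mathcal D_Y\,\alpha_i\Bigl(D_i+\frac d2\,\frac{D_iU}U\Bigr).$$

**Proposition 2.2.** *We have $\mathcal H\cong\widehat{M_!}$. Consequently, $r$ is finite under the hypotheses of Theorem 1.3.*

**Proof:** Write operators with their derivatives on the left. This gives
$$\mathcal D_Y[s]=\mathcal O[s]\oplus\sum_i(D_i-D_ig)\,\mathcal D_Y[s].$$
For $b\in\mathcal O[s]$, the component in $\mathcal O[s]$ of $b\,\alpha_i(D_i+\frac d2D_iU/U)$ is $-\nabla_i(\alpha_ib)$. This proves the first assertion. Thus $\mathcal H$ is holonomic, and the second assertion follows from Lemma 2.1 and Theorem 1.3. ◇

For the rest of this section we assume (M). After a linear change of the $s_j$, which affects neither $r$ nor $\chi$, we may suppose that $f_i=\alpha_i$ for $i\le n$. Write $U(y)=U(y_1,\dots,y_n)$. Then $f$ is a closed embedding of $Y$ into the affine open set $\{U(y)\neq0\}$. This has three consequences:

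- the Koszul complexes above have cohomology only in the top degree;
- the functor $M\mapsto\widehat M$ is exact;
- $U(y)$ acts bijectively on $\widehat M$.

For $E\subset\{1,\dots,n\}$, let $Y_E=Y\cap\{\alpha_i=0,\ i\in E\}$. We call $E$ *admissible* if $Y_E\neq\emptyset$. For a graph, this means that $E$ is a forest. For admissible $E$, let $M_E$ be the direct image on $Y$ of the rank one connection $\mathcal O_{Y_E}\,U^{-d/2}$.

In one variable, $\mathcal D_{\mathbb C}/\mathcal D_{\mathbb C}\,\alpha D$ and $\mathbb C[\alpha^{\pm1}]$ have the same two composition factors, namely $\mathbb C[\alpha]$ and the delta module at the origin. Take external products, restrict to $Y$, and twist by $U^{-d/2}$. We conclude that both
$$M_!\qquad\text{and}\qquad M_*=\mathcal O[1/\alpha_1\cdots\alpha_n]\;U^{-d/2}\tag{2.2}$$
have as composition factors the modules $M_E$, with $E$ admissible, each occurring once.

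**Proposition 2.3.** *Under* (M), *$\dim_K K\otimes\mathcal H=\chi$ for every $d$.*

**Proof:** By exactness, $\widehat{M_!}$ and $\widehat{M_*}$ have the same rank. Let $Z=Y\cap\{\alpha_1\cdots\alpha_n\ne0\}$. Choose $s\in\mathbb C^m$ with coordinates algebraically independent over the field generated by $d$ and the coefficients of $U$ and the $F_j$.

The Koszul complex of $M_*$, evaluated at $s$, is the algebraic de Rham complex of $Z$ twisted by $U^{-d/2}e^{-g}$. By flat base change, its cohomology lies in degree $n$, and its dimension is the rank of $\widehat{M_*}$.

We use the following known fact. For a regular connection of rank one on a smooth affine variety $Z$, and a regular function $g$ on $Z$, the de Rham complex twisted by $e^{-g}$ has Euler characteristic
$$\chi(Z)-\chi\bigl(g^{-1}(c)\bigr),\qquad c\in\mathbb C\ \text{generic}.$$
This follows from the comparison theorem of [16]. Alternatively, take the direct image by $g$ and apply the index formula of [8] on the line.

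In our case $\chi(Z)=0$, because $\mathbb C^*$ acts freely on $Z$. Since $g$ is homogeneous of degree one, $g^{-1}(c)$ is isomorphic to the complement of $V_s$ in the torus of $\mathbb P^{n-1}$. That complement has Euler characteristic $-\chi(V_s)$. Hence the rank is $(-1)^n\chi(V_s)=\chi$. ◇

We now specify the dimensions to be excluded. For admissible $E$, let $Z_E$ be the closure of $f(Y_E)$ in $\mathbb C^m$. Then $Z_E\setminus f(Y_E)$ is the zero set of $U(y)$ on $Z_E$. Choose a resolution $\sigma_E:\widetilde Z_E\to Z_E$ which is an isomorphism over $f(Y_E)$, and for which the divisor of $U\circ\sigma_E$ has simple normal crossings.

Let $N$ be a positive common multiple of $(\ell+1)!$ and of the multiplicities of all these divisors. It depends only on $U$ and the $F_j$. We say that $d$ is *non-resonant* if
$$N\,d/2\notin\mathbb Z .\tag{2.3}$$
Every $d\notin\mathbb Q$ is non-resonant, and so is $4-2\varepsilon$ for small $\varepsilon\ne0$. Note that (2.3) implies $\kappa,\eta\notin\mathbb Z$.

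**Proposition 2.4.** *Assume* (M), *and let $d$ be non-resonant. Then:*

i) *The modules $\widehat{M_E}$ are simple and pairwise non-isomorphic, and they are the composition factors of $\mathcal H$.*

ii) *$\mathcal H$ has only finitely many submodules.*

iii) *For every $k\geq0$, the class $[U^k]$ generates $\mathcal H$.*

**Proof:** Let $j:Y_E\to\widetilde Z_E$ be the inclusion. By (2.3), the connection $\mathcal L=\mathcal O_{Y_E}U^{-d/2}$ has a non-integral exponent along every component of the boundary. Hence $j_!\mathcal L\to j_+\mathcal L$ is an isomorphism. Since $\sigma_E$ is proper, the same holds for the embedding $f:Y_E\to\mathbb C^m$. Thus $f_+M_E$ is the minimal extension of $\mathcal L$, and it is simple by [12, Theorem 3.4.2]. The supports $Z_E$ are distinct, and i) follows from (2.2) and exactness.

The composition factors occur with multiplicity one. So if two submodules have the same composition factors, their sum has them too, and all three coincide. This proves ii).

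For iii), let $\mathcal C=\mathcal H/\mathcal D[U^k]$. If $b\in\mathcal O$, then $y_i[b]=[\alpha_ib]$ for $i\le n$. Therefore $\mathcal D[U^k]$ contains the classes of $U^k\mathbb C[\alpha]$, and it contains $U(y)^j[b]=[U^jb]$ for large $j$. The classes $[b]$ generate $\mathcal H$. Hence $\mathcal C$, viewed as a module in the variables $y$, is supported on $\{U(y)=0\}$. No $Z_E$ is contained in this hypersurface, so $\mathcal C=0$ by i). ◇

## 3. Holonomic rank and annihilators

**Theorem 3.1.** *Suppose that $U$ and $F$ satisfy* (T) *and* (M); *for example, let them be the Symanzik polynomials of a connected graph with independent masses. Then $r\le\chi$ whenever $\kappa,\eta\notin\mathbb Z$. If $d$ is non-resonant, then*
$$R/\mathcal J\cong H\qquad\text{and}\qquad r=\chi .$$

**Proof:** By Theorem 1.3, $R/\mathcal J\cong R\,\omega\subset H$. By Lemma 2.1 and Proposition 2.3, $\dim_KH=\chi$. If $d$ is non-resonant, then $R\,\omega=H$ by Proposition 2.4 iii). For graphs, (T) is Proposition 1.1. ◇

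**Corollary 3.2.** *In Theorem 3.1, if $d$ is non-resonant, then $H$ is spanned over $K$ by the derivatives of $\omega$ with respect to $s_1,\dots,s_n$ alone.*

**Proof:** The class $[U^\chi]$ generates $H$, which has dimension $\chi$. Hence its derivatives of order less than $\chi$ span $H$. Up to sign, they are the classes of the products $f^IU^\chi$ with $|I|<\chi$, and these are polynomials in $\alpha$. Each monomial in $\alpha$ represents, up to sign, a derivative of $\omega$ with respect to $s_1,\dots,s_n$. ◇

An operator could annihilate the function $\pi$ without annihilating the class $\omega$. We show next that this does not happen.

Consider a graph with independent masses, and write $s=(x,t)$ with $x_i=m_i^2$. For $\alpha\in\mathbb R_{>0}^n$, the matrix with entries $\sqrt{\alpha_i\alpha_j}\;c_i^TL^{-1}c_j$ is an orthogonal projection. By (1.1), there is therefore a constant $C$ such that
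$$\Bigl|\,g-\sum_ix_i\alpha_i\Bigr|\le C\,|t|\sum_i\alpha_i .$$
Thus, for $\operatorname{Re}x_i>C|t|$ and $\operatorname{Re}d\le0$, we have the convergent integral
$$I_d(s)=\int_{\mathbb R^n_{>0}}U^{-d/2}e^{-g}\,d\alpha=\Gamma(\eta)\,\pi(s).$$
In each Hepp sector, $U$ is a monomial times a unit and $g$ is regular. It follows in the usual way [17] that $I_d$ continues meromorphically in $d$, with poles only where $kd/2\in\mathbb Z$ for some $1\leq k\le\ell$. This defines $\pi$ for all non-resonant $d$.

**Theorem 3.3.** *For a connected graph with independent masses and non-resonant $d$,*
$$\mathcal J=\{A\in R:\ A\,\pi=0\}.$$
*Hence the derivatives of $\pi$ span a $K$-vector space of dimension exactly $\chi$.*

**Proof:** Let $A\in R$. After clearing denominators we may assume that $A\in\mathcal D$. We will use the fact that $U(y)=U(-\partial_x)$ lowers $d$ by two, as in Tarasov's recurrence [18].

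The action of $\mathcal D$ on $\mathcal O[s]$ does not involve $d$, and $y_i$ acts as $\alpha_i-\partial/\partial x_i$ for $i\le n$. For any $b\in\mathcal O[s]$, the integral
$$I_d(b)=\int_{\mathbb R^n_{>0}}b\,U^{-d/2}e^{-g}\,d\alpha$$
converges for $\operatorname{Re}d\ll0$, and it continues in $d$ just as $I_d$ does. We have $A\,I_d=I_d(A\cdot1)$. Integration by parts gives $I_d(\nabla_i(\alpha_ib))=0$. Together with Theorem 1.3 and Lemma 2.1, this shows that $\mathcal J$ annihilates $\pi$.

Now suppose that $A\,\pi=0$. Fix an integer $k'>\operatorname{Re}d/2$. For $k$ large, the element $b=U(y)^kA\cdot1$ lies in $U^{k'}\mathbb C[\alpha,s]$. Then $I_d(b)$ converges at the given value of $d$, and it vanishes. It suffices to show that $[b]=0$ in $\mathcal H$. Indeed, $U(y)$ acts bijectively on $\mathcal H$, so this gives $A\,\omega=0$.

Write $b=\sum_Ix^Ib_I(\alpha,t)$. Put
$$\Phi=U^{-d/2}\exp\Bigl(-g+\sum_ix_i\alpha_i\Bigr),\qquad\psi_i=D_i\log\Phi;$$
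these do not depend on $x$. The map
$$b\longmapsto Q=\sum_I(D+\psi)^I\,b_I$$
is a bijection from $\mathcal O[s]$ to $\mathcal D_Y[t]$. It turns multiplication by $x_i$ into left multiplication by $D_i+\psi_i$. For $a\in\mathcal O[t]$, it sends $\nabla_i(\alpha_ia)$ to $-a\,\theta_i$. We must therefore prove that
$$Q\in\sum_i\mathcal D_Y[t]\,\theta_i .\tag{3.1}$$

Let $\Theta$ be the characteristic function of $\mathbb R^n_{>0}$, and fix a real $t$. The distribution $\sum_ID^I(b_I\Phi\,\Theta)$ is supported in the closed orthant and has at most exponential growth. Its Laplace transform is $I_d(b)=0$, so the distribution vanishes. On the open set $\{U>0\}\subset\mathbb R^n$ it equals $\Phi\cdot Q\Theta$. Hence $Q\Theta=0$ there.

Multiplying $Q$ on the left by a power of $U$, we may assume that it has polynomial coefficients. Modulo the left ideal generated by the $\theta_i$, we may then write
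$$Q=\sum_{\beta\in\mathbb N^n}p_\beta(\alpha,t)\,D^\beta,$$
where $p_\beta$ does not involve the $\alpha_i$ with $\beta_i>0$.

We claim that $p_\beta=0$ whenever $E=\operatorname{supp}\beta$ is admissible. We argue by induction on $|E|$, noting that subsets of admissible sets are admissible. The coefficients of $U$ are non-negative, so $U>0$ at every point with $\alpha_i=0$ for $i\in E$ and $\alpha_i>0$ for $i\notin E$. Near such a point, the terms of $Q\Theta$ with $\operatorname{supp}\beta\not\subset E$ vanish. Those with $\operatorname{supp}\beta\subsetneq E$ vanish by induction. The remaining terms are distinct derivatives of $\prod_{i\in E}\delta_0(\alpha_i)$, where $\delta_0$ is the Dirac mass, with coefficients depending only on the other variables. These coefficients must therefore vanish. Since $t$ was arbitrary, the claim follows.

If $E=\operatorname{supp}\beta$ is not admissible, then $U$ lies in the ideal $(\alpha_i:i\in E)$. For $i\in E$, the operator $\alpha_i^{\beta_i}D_i^{\beta_i}$ is a left multiple of $\theta_i$. Hence a power of $U$ carries $p_\beta D^\beta$ into the left ideal generated by the $\theta_i$. This proves (3.1). ◇

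We now weaken (M). For a linear subspace $\Pi\subset\mathbb C^m$, let $r_\Pi$ and $\chi_\Pi$ be the rank and the Euler characteristic attached to $U$ and to the restriction of $F$ to $s\in\Pi$.

**Theorem 3.4.** *Assume* (T) *and* (M), *and let $d$ be non-resonant. Then:*

i) *For general $v\in\mathbb C^m$, the classes $\omega,\partial_v\omega,\dots,\partial_v^{\chi-1}\omega$ form a basis of $H$, where $\partial_v=\sum v_j\partial_j$. Thus the Picard–Fuchs operator in a general direction has order $\chi$.*

ii) *For each $2\le k\le m$, the equalities $r_\Pi=\chi_\Pi=\chi$ hold for all $\Pi$ in a dense Zariski open set of $k$-dimensional subspaces.*

**Proof:** By (2.1), the operator $\sum s_j\partial_j$ acts semisimply on $\mathcal H$. Thus $\mathcal H$ is the Fourier transform of a monodromic regular holonomic module. It is therefore regular, by Brylinski's theorem [5], and its singular locus is a cone.

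Choose a homogeneous hypersurface, with complement $W$, such that $\mathcal H|_W$ is a connection and $\chi(V_s)$ is constant on $W$. This connection has rank $\chi$ and is generated by $[1]$. We may therefore regard its local system of solutions $\mathcal S$ as a sheaf of functions. By Proposition 2.4 ii) and the Riemann–Hilbert correspondence [8], $\mathcal S$ has only finitely many non-zero local subsystems $\mathcal S_1,\dots,\mathcal S_e$. Choose a small ball $B\subset W$ on which each $\mathcal S_i$ has a nowhere vanishing section.

Let $\Pi$ be a subspace which meets $W$. Cokernels commute with base change. So, by Lemma 2.1, the module $H_\Pi$ attached to the restricted family is the generic fibre of the pull-back of $\mathcal H$ to $\Pi$. It has dimension $\chi$, and $\chi_\Pi=\chi$. Condition (T) is inherited by the restricted family. By Theorem 1.3, $r_\Pi$ is the dimension of the submodule of $H_\Pi$ generated by $\omega$.

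For a general plane $\Pi$, the map $\pi_1(\Pi\cap W)\to\pi_1(W)$ is surjective. This is Zariski's theorem for a general line in $\mathbb P^{m-1}$ (see [11]), pulled back to the $\mathbb C^*$-bundle $W$. Choose such a plane which meets $B$, and a point $s_0\in\Pi\cap B$.

The germs in $\mathcal S_{s_0}$ which vanish on $\Pi$ form a subspace invariant under $\pi_1(\Pi\cap W)$. It is therefore the stalk of a local subsystem of $\mathcal S$. By the choice of $B$, this subsystem is none of the $\mathcal S_i$, so it is zero. Thus the restrictions of the solutions to $\Pi$ span a space of dimension $\chi$, and $\omega$ generates $H_\Pi$.

Take $0\ne v\in\Pi$. The field $\partial_v$ and the Euler field span the generic tangent space of $\Pi$, and the Euler field multiplies each $\partial_v^i\omega$ by a constant. Hence the classes $\partial_v^i\omega$ span $H_\Pi$, and the first $\chi$ of them form a basis. It follows that
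$$w(s,v)=\omega\wedge\partial_v\omega\wedge\cdots\wedge\partial_v^{\chi-1}\omega,$$
which is an algebraic section of a line bundle on $W\times\mathbb C^m$, is not identically zero. This proves i).

The $k$-dimensional subspaces which contain a pair $(s,v)\in W\times\mathbb C^m$ with $w(s,v)\neq0$ form a non-empty Zariski open set. For each of them $\omega$ generates $H_\Pi$, and this proves ii). ◇

**Corollary 3.5.** *Let $U$ be a general form of degree $\ell$, let $d\notin\mathbb Q$, and let $F_1,\dots,F_m$ be general forms of degree $\ell+1$, with $m\geq2$. Then*
$$r=\chi=(\ell+1)^n-\ell^n .$$

**Proof:** By Bertini's theorem, applied on each coordinate subspace, the $\theta_iU$ have no common zero other than the origin. Hence the family of all forms of degree $\ell+1$ satisfies (T), and it obviously satisfies (M). If the $F_j$ span this family, then $r=\chi$ by Theorem 3.1. Otherwise they are a basis of a general subspace, and Theorem 3.4 applies. By Khovanskii's formula [13] for non-degenerate complete intersections in a torus,
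$$\chi=\sum_{i+j=n-1}\ell^i(\ell+1)^j=(\ell+1)^n-\ell^n. \qquad\diamond$$

**3.6. Examples:** i) For the $\ell$-loop banana graph with independent masses and a generic external momentum, $\chi=2^{\ell+1}-1$ by [3]. Theorems 3.1 and 3.3 show that the annihilator of its integral has this rank, in agreement with [4] and [9].

ii) If $m=1$, the Euler operator alone gives $r\le1$. Thus the condition $k\ge2$ in Theorem 3.4 cannot be removed.

iii) Theorem 3.4 does not extend to all planes. The one-loop bubble with equal masses has
$$U=\alpha_1+\alpha_2,\qquad F=x\,U^2+t\,\alpha_1\alpha_2 .$$
Here $V_s$ consists of three points, so $\chi=3$. The field $\lambda=\alpha_1\alpha_2(\alpha_2-\alpha_1)(D_1-D_2)$ satisfies
$$\lambda(F)=t\,\alpha_1\alpha_2\,(U^2-4\alpha_1\alpha_2),\qquad\delta(\lambda)=U^2-6\alpha_1\alpha_2 .$$
Hence $\mathcal J$ contains
$$t\,\partial_t(\partial_x-4\partial_t)+\partial_x-6\partial_t\qquad\text{and}\qquad x\partial_x+t\partial_t+\eta .$$
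Eliminating $\partial_x$ leaves an equation of order two in $t$. Therefore $r\le2<\chi$.
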